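\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs for variable exponent parabolic problems\\ governed by the symmetric gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaltenbach and R\r{u}\v{z}i\v{c}ka proved a point-wise Poincar\'e inequality for the symmetric gradient and derived from it an existence theorem for evolution equations in variable exponent spaces. We give short proofs of both results in full generality. The inequality follows by integrating along rays, because a set of positive measure cannot be concentrated in a thin slab. One smoothing kernel then gives integration by parts in time. The evolution equation is solved by a single stationary variational inequality, without approximate solutions or maximal monotone operators. A density condition on the complement of the domain suffices in place of Lipschitz regularity.
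\end{abstract}

\section{Introduction}

Fix a bounded Lipschitz domain $\Omega\subseteq\R^d$, $d\ge2$, and a finite time $T>0$, and write $I:=(0,T)$ and $Q_T:=I\times\Omega$. The theory discussed here is designed for the system
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_tu-\operatorname{div}S(\cdot,\cdot,\eps(u))+b(\cdot,\cdot,u)&=f-\operatorname{div}F&&\text{in }Q_T,\\
u&=0&&\text{on }I\times\partial\Omega,\\
u(0)&=u_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\eps(u):=\frac12(\nabla u+\nabla u^\top)$, the stress $S(t,x,A)$ is monotone in $A$ and grows like $|A|^{p(t,x)-1}$, and $b$ is of lower order. The precise conditions are listed in Section~\ref{sec:app}.

With $\nabla u$ in place of $\eps(u)$, such problems were treated by Diening, N\"agele and R\r{u}\v{z}i\v{c}ka \cite{DNR}. Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR} showed that Korn's inequality fails in $L^{p(\cdot,\cdot)}(Q_T)$, so that \eqref{eq:model} needs its own theory. The central result of their paper is the inequality
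\begin{equation}\label{eq:poin}
|u(x)|\le c_0\int_{B_{2r(x)}(x)\cap\Omega}\frac{|\eps(u)(y)|}{|x-y|^{d-1}}\,dy,
\qquad r(x):=\operatorname{dist}(x,\partial\Omega),
\end{equation}
for fields with zero boundary values and points near $\partial\Omega$ \cite[Theorem~3.1]{KR}. From it they obtain integration by parts in time and an abstract existence theorem \cite[Sections~6 and~7]{KR}. The theory is developed further in the monograph \cite{Ka}. For fluid models, Bul\'i\v{c}ek, Gwiazda, Skrzeczkowski and Wo\'znicki \cite{BGSW} work instead with an energy equality localized away from the boundary.

We prove \eqref{eq:poin} in Theorem~\ref{thm:poin} and the existence theorem in Theorem~\ref{thm:ex}, without using any result of \cite{KR}. Each of the three stages of the argument is simplified.

\emph{The Poincar\'e inequality.} Along a ray, $\eps(u)$ controls only the component of $u$ parallel to the ray. Cianchi and Maz'ya \cite{CM}, who credit Campanato, recover $|u|$ from $d$ rays at a time. Following them, \cite{KR} constructs a spherical cap outside $\Omega$ and $d$ charts of the sphere whose values form a basis, and then estimates Jacobians and eigenvalues. Another possible route is through representation formulas modulo rigid motions (cf.~\cite{DG}), which have to be established first. We keep the identity along rays, but simply integrate it over $B_{2r(x)}(x)\setminus\Omega$, as one does for the full gradient \cite[Lemma~7.16]{GT}. The elementary bound for the volume of a slab then recovers $|u(x)|$. This gives \eqref{eq:poin} in all of $\Omega$, with an explicit constant.

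\emph{Integration by parts.} From \cite{DNR,KR} we take the method of cutting off near $\partial\Omega$, mollifying, and bounding the error by a maximal function. We add a slight contraction of the time interval, a device familiar from star-shaped domains, and we only prove weak convergence of the time derivatives. This removes the reflection in time, the auxiliary Bochner--Sobolev spaces, the representation of the dual space and the proof of norm convergence in it.

\emph{Existence.} In \cite{KR} the time derivative is shown to be maximal monotone, and a perturbation theorem of Brezis is quoted. Theorems of that type are classically proved by elliptic regularization \cite[Chapter~3, \S1]{Li}. We solve one variational inequality on a set where the time derivative is bounded, and show that the Lagrange multiplier of this constraint vanishes. The sign that makes this work, namely the monotonicity of the backward time derivative, is the one used in elliptic regularization.

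Apart from textbook facts, we use only the two classical results stated in Propositions~\ref{prop:vi} and~\ref{prop:max}. Neither is needed for \eqref{eq:poin}.

\medskip
\textbf{Plan of the paper:} Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:poin}, which can be read on its own, proves \eqref{eq:poin}. Sections~\ref{sec:smooth} and~\ref{sec:ibp} treat smoothing and integration by parts. The existence theorem is proved in Section~\ref{sec:ex} and applied to \eqref{eq:model} in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Operators}

Let $V$ be a real reflexive Banach space. A map is called \textbf{bounded} if it is bounded on bounded sets. An operator $G:K\subseteq V\to V^*$ is \textbf{coercive} if $\langle Gv,v\rangle/\|v\|_V\to\infty$ as $\|v\|_V\to\infty$ with $v\in K$. An operator $G:V\to V^*$ is \textbf{pseudo-monotone} if $u_n\rightharpoonup u$ and $\limsup_n\langle Gu_n,u_n-u\rangle\le0$ imply
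\[
\langle Gu,u-v\rangle\le\liminf_{n\to\infty}\langle Gu_n,u_n-v\rangle\qquad\text{for all }v\in V.
\]
Continuous monotone operators are pseudo-monotone, and so are operators that take weakly convergent sequences to norm convergent ones. The class is closed under sums \cite[Proposition~27.6]{Ze}.

\begin{prop}[Brezis \cite{Br}; {\cite[Chapter~2, Theorems~8.1 and~8.2]{Li}}]\label{prop:vi}
Let $V$ be separable and reflexive, and let $K\subseteq V$ be closed and convex with $0\in K$. Let $G:V\to V^*$ be bounded, pseudo-monotone, and coercive on $K$. Then there is $u\in K$ with $\langle Gu,v-u\rangle\ge0$ for all $v\in K$.
\end{prop}

\subsection{Variable exponent Bochner--Lebesgue spaces}

Throughout, the exponent $p:Q_T\to\R$ satisfies $1<p^-:=\inf p\le p^+:=\sup p<\infty$ and the $\log$-H\"older condition $|p(z)-p(\tilde z)|\le c/\log(e+1/|z-\tilde z|)$. The same is assumed of a second exponent $q$. The space $L^{p(\cdot,\cdot)}(Q_T)$ has the Luxemburg norm $\|\cdot\|_p$. It is separable and reflexive, and $\|g_n\|_p\to0$ if and only if $\int_{Q_T}|g_n|^{p}\to0$; see \cite{DHHR}. Functions on $\Omega$ or $Q_T$ are extended by zero, and $M$ is the Hardy--Littlewood maximal operator on $\R^{d+1}$.

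\begin{prop}[Diening; {\cite[Proposition~4.1.7 and Theorem~4.3.8]{DHHR}}]\label{prop:max}
There is a constant $c$ with $\|Mg\|_p\le c\|g\|_p$ for all $g\in L^{p(\cdot,\cdot)}(Q_T)$, and likewise for $q$.
\end{prop}

\begin{defn}
Let $X(t)$ be the closure of $C_0^\infty(\Omega)^d$ in the norm $\|v\|_{L^{q(t,\cdot)}(\Omega)}+\|\eps(v)\|_{L^{p(t,\cdot)}(\Omega)}$. Set
\[
\X:=\big\{u\in L^{q(\cdot,\cdot)}(Q_T)^d\;\big|\;\eps(u)\in L^{p(\cdot,\cdot)}(Q_T)^{d\times d},\ u(t)\in X(t)\text{ for a.e. }t\in I\big\},
\]
with norm $\|u\|_\X:=\|u\|_q+\|\eps(u)\|_p$.
\end{defn}

This is the space $\X^{q,p}_\eps(Q_T)$ of \cite{KR}. The map $u\mapsto(u,\eps(u))$ identifies it with a subspace of a product of Lebesgue spaces. This subspace is closed: by Fubini's theorem, a convergent sequence has a subsequence whose time slices converge in the norm of $X(t)$ for almost every $t$. Hence $\X$ is a separable reflexive Banach space.

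We write $\D\subseteq\X$ for the restrictions to $Q_T$ of fields in $C_0^\infty(\R\times\Omega)^d$, and $Y:=L^2(\Omega)^d$.

\section{Point-wise Poincar\'e inequality for the symmetric gradient}\label{sec:poin}

The regularity of $\partial\Omega$ enters this paper only through the existence of a constant $\kappa>0$ with
\begin{equation}\label{eq:thick}
|B_{2r(x)}(x)\setminus\Omega|\ge\kappa\,(2r(x))^d\qquad\text{for all }x\in\Omega.
\end{equation}
Indeed, $B_{2r(x)}(x)$ contains the ball of radius $r(x)\le\operatorname{diam}\Omega$ around a nearest boundary point. For a bounded Lipschitz domain, this point is the vertex of an exterior cone of fixed height and aperture.

Let $X^{1,1}_\eps(\Omega)$ be the closure of $C_0^\infty(\Omega)^d$ in the norm $\|u\|_{L^1(\Omega)}+\|\eps(u)\|_{L^1(\Omega)}$.

\begin{thm}\label{thm:poin}
Every $u\in X^{1,1}_\eps(\Omega)$ satisfies \eqref{eq:poin} for almost every $x\in\Omega$, with $c_0=2^{d+2}/(d\kappa^2)$.
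\end{thm}

\begin{proof}
Since $\sup_y\int_\Omega|x-y|^{1-d}\,dx<\infty$, both sides of \eqref{eq:poin} are continuous maps from $X^{1,1}_\eps(\Omega)$ to $L^1(\Omega)$. So we may assume $u\in C_0^\infty(\Omega)^d$. Fix $x\in\Omega$ and put
\[
\rho:=2r(x),\qquad E:=\{z\in B_1(0)\mid x+\rho z\notin\Omega\}.
\]
Then $|E|\ge\kappa$ by \eqref{eq:thick}.

Let $z\in E$ and $\xi:=z/|z|$. The function $s\mapsto u(x+s\xi)\cdot\xi$ vanishes at $s=\rho|z|$ and has derivative $\eps(u)(x+s\xi)\xi\cdot\xi$. Therefore
\begin{equation}\label{eq:ray}
|u(x)\cdot z|\le|u(x)\cdot\xi|\le\int_0^\rho|\eps(u)(x+s\xi)|\,ds.
\end{equation}

Put $a:=2^{-d-1}\kappa$. The slab $\{z\in B_1(0)\mid|u(x)\cdot z|<a|u(x)|\}$ has measure at most $2a\cdot2^{d-1}=\kappa/2$. So the part of $E$ outside it has measure at least $\kappa/2$. Integrating \eqref{eq:ray} over $E$ and using polar coordinates, we get
\[
\frac{\kappa a}{2}\,|u(x)|\le\int_E|u(x)\cdot z|\,dz
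\le\frac1d\int_{\mathbb S^{d-1}}\int_0^\rho|\eps(u)(x+s\xi)|\,ds\,d\xi
=\frac1d\int_{B_\rho(x)}\frac{|\eps(u)(y)|}{|x-y|^{d-1}}\,dy.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:poin}
There is $c=c(d,\kappa)$ such that for all $u\in X^{1,1}_\eps(\Omega)$, $h>0$ and $x\in\Omega$ with $r(x)\le4h$,
\[
\int_{B_h(x)}|u|\,dy\le c\,h\int_{B_{11h}(x)}|\eps(u)|\,dy.
\]
\end{cor}

\begin{proof}
For $y\in B_h(x)\cap\Omega$ we have $r(y)\le5h$, so $B_{2r(y)}(y)\subseteq B_{11h}(x)$. Apply Theorem~\ref{thm:poin} at $y$, integrate in $y$, and use that $\int_{B_h(x)}|y-z|^{1-d}\,dy\le ch$ for every $z$.
\end{proof}

\section{Smoothing in $\X$}\label{sec:smooth}

Let $0<h<T/8$; the constants below do not depend on $h$. Let $\omega_h$ be the standard mollifier of radius $h$ on $\R^{d+1}$. Choose $\eta_h\in C_0^\infty(\Omega)$ with $0\le\eta_h\le1$ and $|\nabla\eta_h|\le c/h$, such that $\eta_h=0$ where $r\le2h$ and $\eta_h=1$ where $r\ge3h$. The affine map
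\[
\tau_h(t):=2h+\lambda_ht,\qquad\lambda_h:=1-4h/T,
\]
takes $[0,T]$ onto $[2h,T-2h]$ and moves each of its points by at most $2h$. Define
\[
k_h(t,x;s,y):=\eta_h(x)\,\omega_h(\tau_h(t)-s,\,x-y),
\]
and consider the integral operator with this kernel and its transpose:
\begin{align*}
R_hu(t,x)&:=\int_{Q_T}k_h(t,x;s,y)\,u(s,y)\,ds\,dy,\\
R_h^\top u(t,x)&:=\int_{Q_T}k_h(s,y;t,x)\,u(s,y)\,ds\,dy.
\end{align*}
For $u\in L^1(Q_T)^d$ we have $R_hu\in\D$. Moreover $R_h^\top u\in C_0^\infty(Q_T)^d$, since its support lies in $[h,T-h]\times\{x\in\Omega\mid r(x)\ge h\}$.

\begin{prop}\label{prop:smooth}
The operators $R_h$ and $R_h^\top$ are bounded on $\X$. For every $u\in\X$, both $R_hu$ and $R_h^\top u$ converge to $u$ in $\X$ as $h\to0$. In particular, $C_0^\infty(Q_T)^d$ is dense in $\X$.
\end{prop}

\begin{proof}
Let $P_h$ be either operator and $k(t,x;s,y)$ its kernel. On $Q_T\times Q_T$ we have $0\le k\le ch^{-d-1}$, and $k=0$ unless $|t-s|\le3h$ and $|x-y|\le h$. At a fixed point of $Q_T$ and for small $h$, we have $R_h1=1$ and $R_h^\top1=1/\lambda_h$. Hence every $g\in L^1(Q_T)$ satisfies
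\begin{equation}\label{eq:dom}
|P_hg|\le cMg,\qquad P_hg\to g\quad\text{at each Lebesgue point of $g$ in }Q_T.
\end{equation}

The kernel has compact support in $y\in\Omega$. Integration by parts in $y$ gives $\eps(P_hu)=P_h\eps(u)+e_h$, where $e_h(t,x)$ is the symmetric part of
\[
\int_{Q_T}u(s,y)\otimes(\nabla_x+\nabla_y)k(t,x;s,y)\,ds\,dy.
\]
The operator $\nabla_x+\nabla_y$ annihilates the factor $\omega_h$, so it acts only on $\eta_h$. Thus $e_h(t,x)=0$ if $r(x)>4h$. If $r(x)\le4h$, Corollary~\ref{cor:poin} applied to $u(s)\in X(s)\subseteq X^{1,1}_\eps(\Omega)$ gives
\begin{align*}
|e_h(t,x)|&\le\frac{c}{h^{d+2}}\int_{t-3h}^{t+3h}\int_{B_h(x)}|u|\,dy\,ds\\
&\le\frac{c}{h^{d+1}}\int_{t-3h}^{t+3h}\int_{B_{11h}(x)}|\eps(u)|\,dy\,ds
\le cM(\eps(u))(t,x).
\end{align*}
Together with \eqref{eq:dom}, this shows that $P_hu\to u$ and $\eps(P_hu)\to\eps(u)$ almost everywhere, with majorants $cMu$ and $cM(\eps(u))$. Proposition~\ref{prop:max} and dominated convergence finish the proof.
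\end{proof}

\section{Time derivative and integration by parts}\label{sec:ibp}

From now on we assume that
\begin{equation}\label{eq:emb}
\|v\|_Y\le c\big(\|v\|_{L^{q^-}(\Omega)}+\|\eps(v)\|_{L^{p^-}(\Omega)}\big)\qquad\text{for all }v\in C_0^\infty(\Omega)^d.
\end{equation}
By Korn's inequality for the constant exponent $p^-$, this is the hypothesis $X^{q,p}_-\hookrightarrow Y$ of \cite{KR}. It holds, for example, if $p^-\ge\frac{2d}{d+2}$.

\begin{defn}
The space $\W$ consists of all $u\in\X$ for which there is $u'\in\X^*$ with
\[
\langle u',\phi\rangle=-\int_{Q_T}u\cdot\partial_t\phi\,dt\,dx\qquad\text{for all }\phi\in C_0^\infty(Q_T)^d.
\]
Its norm is $\|u\|_\W:=\|u\|_\X+\|u'\|_{\X^*}$.
\end{defn}

The functional $u'$ is unique by Proposition~\ref{prop:smooth}. The map $u\mapsto(u,u')$ identifies $\W$ with a closed subspace of $\X\times\X^*$, so $\W$ is a separable reflexive Banach space. It contains $\D$, and $\langle u',v\rangle=\int_{Q_T}\partial_tu\cdot v$ for $u\in\D$ and $v\in\X$.

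\begin{prop}\label{prop:ibp}
\leavevmode
\begin{description}
\item[(i)] $\D$ is dense in $\W$.
\item[(ii)] $\W$ embeds continuously into $C^0(\overline I,Y)$. For $u,v\in\W$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:ibp}
\langle u',\chi_{(s,t)}v\rangle+\langle v',\chi_{(s,t)}u\rangle=(u(t),v(t))_Y-(u(s),v(s))_Y.
\end{equation}
In particular, for all $s,t\in\overline I$,
\begin{equation}\label{eq:sup}
\|u(t)\|_Y^2\le\|u(s)\|_Y^2+2\|u'\|_{\X^*}\|u\|_\X.
\end{equation}
\end{description}
\end{prop}

\begin{proof}
\textbf{ad (i)} Let $u\in\W$ and $\phi\in C_0^\infty(Q_T)^d$. Since $\partial_tk_h=-\lambda_h\partial_sk_h$, we have $R_h^\top\partial_t\phi=\lambda_h\partial_tR_h^\top\phi$. As $R_h^\top\phi\in C_0^\infty(Q_T)^d$, it follows that
\[
\langle(R_hu)',\phi\rangle=-\int_{Q_T}u\cdot R_h^\top\partial_t\phi\,dt\,dx=\lambda_h\langle u',R_h^\top\phi\rangle.
\]
By Proposition~\ref{prop:smooth}, the outer terms agree for every $\phi\in\X$, and they converge to $\langle u',\phi\rangle$ as $h\to0$. Also $R_hu\to u$ in $\X$. Hence $R_hu\rightharpoonup u$ in $\W$. The linear subspace $\D$ is thus weakly dense, and therefore dense.

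\textbf{ad (ii)} For $u,v\in\D$, formula \eqref{eq:ibp} is the product rule. It implies \eqref{eq:sup}, because multiplication by $\chi_{(s,t)}$ does not increase the norm of $\X$. Take square roots in \eqref{eq:sup}, average over $s\in I$ and use \eqref{eq:emb}. This gives
\[
\max_{t\in\overline I}\|u(t)\|_Y\le\frac1T\int_I\|u(s)\|_Y\,ds+\|u\|_\W\le c\|u\|_\W\qquad\text{for all }u\in\D.
\]
By (i), the embedding and both formulas extend to $\W$.
\end{proof}

Elements of $\W$ are henceforth identified with their continuous representatives.

\section{The existence theorem}\label{sec:ex}

By restricting functionals, an operator $\A:\W\to\X^*$ can be viewed as a map $\W\to\W^*$. If $\A$ is $\frac{d}{dt}$-pseudo-monotone in the sense of \cite{KR}, then this map is pseudo-monotone: their definition requires the same implication, with its conclusion for all $v\in\X$ and not just for $v\in\W$. So the following statement contains the existence theorem of \cite[Section~7]{KR}.

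\begin{thm}\label{thm:ex}
Let $\A:\W\subseteq\X\to\X^*$ be coercive with respect to the norm of $\X$, and pseudo-monotone as a map $\W\to\W^*$. Suppose that
\begin{equation}\label{eq:growth}
\|\A v\|_{\X^*}\le\psi\big(\|v\|_\X,\|v(0)\|_Y\big)+\theta\|v'\|_{\X^*}\qquad\text{for all }v\in\W,
\end{equation}
where $0\le\theta<1$ and $\psi:[0,\infty)^2\to[0,\infty)$ is bounded on bounded sets. Then for all $f^*\in\X^*$ and $u_0\in Y$ there is $u\in\W$ with
\[
u'+\A u=f^*\quad\text{in }\X^*,\qquad u(0)=u_0\quad\text{in }Y.
\]
\end{thm}

\begin{proof}
\textbf{Step 1: A variational inequality.} Define $G:\W\to\W^*$ by
\[
\langle Gu,v\rangle:=\langle u'+\A u-f^*,v\rangle+(u(0)-u_0,v(0))_Y.
\]
By \eqref{eq:ibp},
\[
\langle v',v\rangle+\|v(0)\|_Y^2=\tfrac12\|v(T)\|_Y^2+\tfrac12\|v(0)\|_Y^2.
\]
So the continuous affine map $G-\A$ is monotone, and $G$ is pseudo-monotone. It is bounded by \eqref{eq:growth}. The same identity gives
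\begin{equation}\label{eq:coer}
\langle Gv,v\rangle\ge\langle\A v-f^*,v\rangle-\tfrac12\|u_0\|_Y^2.
\end{equation}
Since $\A$ is coercive, there is $L>0$ such that $\langle Gv,v\rangle>0$ whenever $\|v\|_\X>L$. Since $\theta<1$, we can then choose $N>0$ with
\[
\|f^*\|_{\X^*}+\sup_{[0,L]\times[0,\|u_0\|_Y]}\psi+\theta N<N.
\]
The set
\[
K:=\big\{v\in\W\;\big|\;\|v'\|_{\X^*}\le N,\ \|v(0)\|_Y\le\|u_0\|_Y\big\}
\]
is closed and convex and contains $0$. On $K$ we have $\|v\|_\W\le\|v\|_\X+N$, so $G$ is coercive on $K$ by \eqref{eq:coer}. Proposition~\ref{prop:vi} provides $u\in K$ whose residual $\ell:=u'+\A u-f^*$ satisfies
\begin{equation}\label{eq:vi}
\langle\ell,v-u\rangle+(u(0)-u_0,v(0)-u(0))_Y\ge0\qquad\text{for all }v\in K.
\end{equation}
Taking $v=0$ gives $\langle Gu,u\rangle\le0$, so $\|u\|_\X\le L$. By \eqref{eq:growth} and the choice of $N$,
\begin{equation}\label{eq:small}
\|\A u-f^*\|_{\X^*}<N.
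\end{equation}

\textbf{Step 2: The equation.} Suppose that $\ell\ne0$. The space $\W_0:=\{v\in\W\mid v(0)=0\}$ contains $C_0^\infty(Q_T)^d$ and is therefore dense in $\X$. Hence the half-space $H:=\{v\in\W_0\mid\langle\ell,v\rangle<0\}$ is not empty. For $v\in H$, inequality \eqref{eq:vi} shows that $u+v\notin K$, which means $\|u'+v'\|_{\X^*}>N$.

We separate the convex set $\{u'+v'\mid v\in H\}$ from the open ball of radius $N$ in $\X^*$. Since $\X$ is reflexive, the Hahn--Banach theorem gives $w\in\X$ with $\|w\|_\X=1$ and $\langle u'+v',w\rangle\ge N$ for all $v\in H$. As $H$ is invariant under multiplication by positive numbers,
\begin{equation}\label{eq:sep}
\langle u',w\rangle\ge N,\qquad\langle v',w\rangle\ge0\quad\text{for all }v\in H.
\end{equation}
A linear functional on $\W_0$ that is non-negative on $H$ vanishes on $\W_0\cap\ker\ell$. So there is $\mu\ge0$ with
\[
\langle v',w\rangle+\mu\langle\ell,v\rangle=0\qquad\text{for all }v\in\W_0.
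\]
For $v\in C_0^\infty(Q_T)^d$ this identity says that $w\in\W$ and $w'=\mu\ell$. By \eqref{eq:ibp} it then becomes $(v(T),w(T))_Y=0$ for all $v\in\W_0$. The choice $v(t,x)=t\varphi(x)$ with $\varphi\in C_0^\infty(\Omega)^d$ shows that $w(T)=0$. If $\mu=0$, then \eqref{eq:sup} with $s=T$ gives $w=0$, which is false. So $\mu>0$, and \eqref{eq:ibp}, \eqref{eq:sep} and \eqref{eq:small} yield
\[
0\ge-\tfrac12\|w(0)\|_Y^2=\langle w',w\rangle
=\mu\langle u'+\A u-f^*,w\rangle
\ge\mu\big(N-\|\A u-f^*\|_{\X^*}\big)>0.
\]
This contradiction proves $\ell=0$.

\textbf{Step 3: The initial value.} Choose $v_n\in C_0^\infty(\Omega)^d$ with $\|v_n\|_Y\le\|u_0\|_Y$ and $v_n\to u_0$ in $Y$. Viewed as fields constant in time, the $v_n$ belong to $K$. Inserting them in \eqref{eq:vi} and using $\ell=0$, we obtain $-\|u(0)-u_0\|_Y^2\ge0$ in the limit.
\end{proof}

\section{Application to the model problem}\label{sec:app}

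For completeness we deduce the solvability of \eqref{eq:model} under the assumptions of \cite[Section~8]{KR}. The verification is standard and follows the one given there.

Let $q:=p^->\frac{2d}{d+2}$ and $q_*:=q+2\min\{1,q/d\}$. Primes on exponents denote H\"older conjugates. Let $S:Q_T\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ and $b:Q_T\times\R^d\to\R^d$ be Carath\'eodory maps, with $S$ monotone in its last argument. Assume that almost everywhere in $Q_T$, for all $A$ and $a$,
\begin{align*}
|S(\cdot,\cdot,A)|&\le\alpha(\delta+|A|)^{p-2}|A|+\beta,
&S(\cdot,\cdot,A):A&\ge\nu(\delta+|A|)^{p-2}|A|^2-c_1,\\
|b(\cdot,\cdot,a)|&\le\gamma(1+|a|)^m+\zeta,
&b(\cdot,\cdot,a)\cdot a&\ge-c_2.
\end{align*}
Here $\alpha,\nu>0$, $\gamma,\delta\ge0$ and $m<q_*/q'$ are constants, while $\beta\in L^{p'(\cdot,\cdot)}(Q_T)$, $\zeta\in L^{q'}(Q_T)$ and $c_1,c_2\in L^1(Q_T)$.

\begin{thm}
For all $u_0\in Y$, $f\in L^{q'}(Q_T)^d$ and $F\in L^{p'(\cdot,\cdot)}(Q_T,\R^{d\times d}_{\rm sym})$ there is $u\in\W$ with $u(0)=u_0$ such that, for all $v\in\X$,
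\[
\langle u',v\rangle+\int_{Q_T}S(\cdot,\cdot,\eps(u)):\eps(v)+\int_{Q_T}b(\cdot,\cdot,u)\cdot v
=\int_{Q_T}\big(f\cdot v+F:\eps(v)\big).
\]
\end{thm}

\begin{proof}
Write the two integrals on the left as $\langle\mathcal Su,v\rangle$ and $\langle\mathcal Bu,v\rangle$. We check the hypotheses of Theorem~\ref{thm:ex} for $\A:=\mathcal S+\mathcal B$. The operator $\mathcal S:\X\to\X^*$ is monotone. It is bounded and, by Vitali's theorem, continuous, since $|S(\cdot,\cdot,A)|^{p'}\le c(1+|A|^p+|\beta|^{p'})$. The inequalities of Korn and Poincar\'e for the constant exponent $q$ give
\begin{equation}\label{eq:korn}
\|u\|_{L^q(I,W_0^{1,q}(\Omega)^d)}\le c\|\eps(u)\|_p\qquad\text{for all }u\in\X.
\end{equation}

\textbf{1. Growth:} Enlarging $m$ if necessary, choose $\sigma$ with $q\le mq'<q+\sigma<q_*$. Then $0<\sigma<2\min\{1,q/d\}$. The inequalities of H\"older and Sobolev give
\[
\int_\Omega|v|^{q+\sigma}\,dx\le\|v\|_{L^{2q/(2-\sigma)}(\Omega)}^q\|v\|_Y^\sigma\le c\|v\|_{W^{1,q}_0(\Omega)}^q\|v\|_Y^\sigma .
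\]
With \eqref{eq:korn} and \eqref{eq:sup} we obtain, for $u\in\W$,
\begin{equation}\label{eq:interp}
\|u\|_{q+\sigma}^{q+\sigma}\le c\|u\|_\X^q\big(\|u(0)\|_Y^2+2\|u'\|_{\X^*}\|u\|_\X\big)^{\sigma/2}.
\end{equation}
Insert this into the bound $\|\mathcal Bu\|_{\X^*}\le c+c\|u\|_{q+\sigma}^m$. The norm $\|u'\|_{\X^*}$ then appears with the power $\frac{m\sigma}{2(q+\sigma)}<1$. So Young's inequality gives \eqref{eq:growth} with $\theta=\frac12$.

\textbf{2. Pseudo-monotonicity:} A bounded subset of $\W$ is bounded in $L^q(I,W^{1,q}_0(\Omega)^d)$. Its time derivatives are bounded in the dual of $L^{p^+}(I,W_0^{1,p^+}(\Omega)^d)$, because that space embeds into $\X$. As $W_0^{1,q}(\Omega)^d$ embeds compactly into $Y$, the Aubin--Lions lemma shows that $\W\hookrightarrow L^1(Q_T)^d$ is compact. By \eqref{eq:interp} and interpolation, so is $\W\hookrightarrow L^{mq'}(Q_T)^d$. The map $u\mapsto b(\cdot,\cdot,u)$ is continuous from $L^{mq'}(Q_T)^d$ to $L^{q'}(Q_T)^d$. Thus $u_n\rightharpoonup u$ in $\W$ implies $\mathcal Bu_n\to\mathcal Bu$ in $\X^*$, and $\A:\W\to\W^*$ is pseudo-monotone.

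\textbf{3. Coercivity:} Distinguishing $s\ge\delta$ from $s<\delta$, one finds $(\delta+s)^{p-2}s^2\ge\frac12s^p-\delta^p$ for $s\ge0$. Therefore
\[
\langle\A u,u\rangle\ge\frac\nu2\int_{Q_T}|\eps(u)|^p-c\ge\frac\nu2\|\eps(u)\|_p^{p^-}-c.
\]
Since $\|u\|_\X\le c\|\eps(u)\|_p$ by \eqref{eq:korn}, and $p^->1$, the operator $\A$ is coercive.
\end{proof}

\end{document}
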